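\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Ex{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\<{\langle}
\def\>{\rangle}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\cE{{\mathcal E}}
\def\bb{{\mathbf b}}

\begin{document}
\title{Heat Kernel Estimates for Diffusions with Jumps under Critical Non-local Feynman-Kac Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the heat kernel of a diffusion with jumps under non-local Feynman-Kac perturbations of critical strength. No symmetry is assumed, and the perturbation may depend on time. The bounds are expressed through the forward and backward masses of the kernel. They follow from two averaged conditions, which hold for form-bounded perturbations far outside the Kato class.
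\end{abstract}

\section{Introduction}

Let $X$ be a Hunt process on a space $E$ with transition density $p(t,x,y)$, and let $A$ be an additive functional of $X$, possibly depending on time. The operators
\begin{equation}\label{e:Q}
Q_{s,t}f(x)=\Ex_{s,x}\big[e^{A_{s,t}}f(X_t)\big],\qquad s<t,
\end{equation}
form the Feynman-Kac transform of $X$ by $A$. Here $\P_{s,x}$ is the law of the process started from $x$ at time $s$. The main example is
\begin{equation}\label{e:A}
A_{s,t}=\int_s^t\mu(u,X_u)\,du+\sum_{s<u\le t}F(u,X_{u-},X_u),
\end{equation}
and the transform is non-local when $F\ne0$. Girsanov transforms, which add a drift, are also of the form \eqref{e:Q}. One would like to describe the kernel $q_{s,t}(x,y)$ of $Q_{s,t}$. For perturbations in a Kato class it obeys the same short time bounds as $p$; see \cite{BM} for Brownian motion and \cite{CKS,W} for stable-like processes. For symmetric processes, \cite{KKK} gives a necessary and sufficient condition for such bounds to persist for all times.

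Diffusions with jumps were treated by Chen and Wang \cite{CW}. They consider a Hunt process on $\R^d$ whose transition density satisfies, for some $\alpha\in(0,2)$ and all $t\le1$,
\begin{equation}\label{e:base}
p(t,x,y)\approx t^{-d/2}e^{-\lambda|x-y|^2/t}+\frac{t}{(t^{1/2}+|x-y|)^{d+\alpha}} .
\end{equation}
The sign $\approx$ stands for a two-sided bound in which $\lambda$ may differ on the two sides. The model generator is $\Delta+\Delta^{\alpha/2}$, and \eqref{e:base} holds for the symmetric operators of \cite{CK} and the non-symmetric ones of \cite{CHXZ}. Using 3P inequalities, Chen and Wang show that \eqref{e:base} is preserved by time-independent perturbations of Kato class.

Kato class perturbations are negligible at small scales. The class that is natural in operator theory, that of form-bounded perturbations, is much larger. Its members, such as $c|x|^{-2}$, can act with the same strength at every scale, and then \eqref{e:base} fails. Sharp estimates are known when the singularities have a prescribed shape: see \cite{LS,MS} for $\Delta$ with a Hardy potential, \cite{BGJP,JW} for $\Delta^{\alpha/2}$ with a Hardy potential, and \cite{BKM} for attracting particles. When mass is only killed, the kernel is often comparable to $p$ times two survival probabilities; see \cite{Va,GS} for diffusions and \cite{BGR,CKSV,CS} for pure jump processes. As noted in \cite{CKSV}, the argument given there does not apply once mass is created. For a general form-bounded potential, the best pointwise result we know of is the Green function estimate of \cite{FNV}, whose two sides have different constants in an unbounded exponent.

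In this paper we determine the heat kernel for general critical perturbations. Let
\[
H_{s,t}(x)=\int q_{s,t}(x,y)\,dy,\qquad \wh H_{s,t}(y)=\int q_{s,t}(x,y)\,dx
\]
be its forward and backward masses. In the setting of \eqref{e:base}, our result is
\begin{equation}\label{e:intro}
q_{s,t}(x,y)\approx H_{s,t}(x)\wh H_{s,t}(y)\,\frac{e^{-\lambda|x-y|^2/(t-s)}}{(t-s)^{d/2}}
+\frac{\int_s^tH_{s,u}(x)\wh H_{u,t}(y)\,du}{((t-s)^{1/2}+|x-y|)^{d+\alpha}} .
\end{equation}
We need two hypotheses, and both concern averages only. The first bounds a moment of $e^{A}$ of order greater than one, averaged over a ball. The second says that mass flows between any two substantial subsets of a ball. Nothing is assumed about the shape of the singularities, about symmetry or duality, or about regularity in time. The proof works on doubling metric measure spaces, for short and long times. It covers diffusions and pure jump processes too, for which \eqref{e:intro} becomes a product formula. When both components are present, the product formula is false in general (Example \ref{E:two}).

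Our method does not use 3P inequalities. We cut time into dyadic intervals that accumulate at the starting time, and apply the inequality $z\le K+K^{1-\theta}z^{\theta}$ to the weight of each. On the last interval where the term $K$ is chosen, the path is smoothed by $p$. Every later interval costs a factor $K^{1-\theta}$, which for large $K$ absorbs any polynomial loss. This use of a superpolynomial gain is borrowed from proofs of the boundary Harnack principle \cite{BB} and of Ancona's inequality \cite{Go}. We also use Meyer's decomposition of the jumps as in \cite{BGK}, exponential weights in the manner of Davies, and the chaining argument of \cite{FS}.

Section \ref{S:2} states the assumptions and results. Section \ref{S:3} proves the integral inequalities that replace the 3P inequalities, and Section \ref{S:4} derives the pointwise bounds from them. Section \ref{S:5} contains the proofs of the corollaries and two examples.

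The letters $c,C$ denote positive constants that depend only on the constants in the assumptions, and $f\asymp g$ means $cg\le f\le Cg$. Relations between functions or kernels are meant almost everywhere, for each choice of the time parameters.

\section{Preliminaries and Main Result}\label{S:2}

Let $(E,\rho)$ be a locally compact separable metric space with a Borel measure $m$. Put $V(x,r)=m(B(x,r))$ and $\<f,g\>=\int fg\,dm$. We assume that
\[
0<V(x,R)\le C(R/r)^{d_1}V(x,r)<\infty\qquad\text{for }0<r\le R .
\]
We also assume the chain condition: for $x,y\in E$ and $n\ge1$ there are points $x=x_0,\dots,x_n=y$ with $\rho(x_{k-1},x_k)\le C\rho(x,y)/n$. For $g\ge0$ let
\[
[g]_r=\sup_{x\in E}\frac1{V(x,r)}\int_{B(x,r)}g\,dm .
\]
Doubling and a covering argument give, for $r\le R$,
\begin{equation}\label{e:cover}
[g]_R\le C[g]_r,\qquad [g]_r\le C(R/r)^{d_1}[g]_R,\qquad V(x,r)\le C\big(1+\rho(x,y)/r\big)^{d_1}V(y,r).
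\end{equation}

Let $\phi$ and $\psi$ be increasing homeomorphisms of $[0,\infty)$ with $\phi\le C\psi$. We assume that $\phi(R)/\phi(r)$ and $\psi(R)/\psi(r)$ lie between $c(R/r)^{\beta_1}$ and $C(R/r)^{\beta_2}$ for $r\le R$, where $\beta_1>0$. The case $\psi\equiv\infty$ is allowed. It means that there are no jumps, and the statements about jumps are then to be ignored. Put
\[
r_t=\phi^{-1}(t),\qquad j(t,x,y)=\frac1{V(x,r_t+\rho(x,y))\,\psi(r_t+\rho(x,y))} .
\]
Fix $T\in(0,\infty]$ with $6r_T\le\operatorname{diam}E$. \emph{All time intervals below have length less than $T$.}

Let $X$ be a Hunt process on $E$ with lifetime $\zeta$, transition density $p$ with respect to $m$, and exit times $\tau_B$. Our standing assumptions are that, for some $\beta>0$:
\begin{enumerate}[(A1)]
\item $\displaystyle p(t,x,y)\le\frac{C}{V(x,r_t+\rho(x,y))}\Big(\frac{r_t}{r_t+\rho(x,y)}\Big)^{\beta}$;
\item $\P_x(\tau_{B(x,r)}\le t,\ \tau_{B(x,r)}<\zeta)\le C(r_t/r)^\beta$ for all $x$ and $r$;
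\item the jumps of $X$ within $E$ have a L\'evy system $(J(x,y)m(dy),dt)$ with $J(x,y)\asymp j(0,x,y)$.
\end{enumerate}

\begin{lemma}\label{L:exit}
If {\rm(A1)} holds and $\P_x(t<\zeta)\ge c$ for $x\in E$ and $t<T$, then {\rm(A2)} holds.
\end{lemma}

\begin{proof}
Let $\tau=\tau_{B(x,r)}$. On $\{\tau\le t<\zeta\}$, the point $X_t$ is at distance at least $r/2$ from $x$ or from $X_\tau$. By the strong Markov property and (A1),
\[
c\,\P_x(\tau\le t,\tau<\zeta)\le\P_x(\tau\le t<\zeta)\le2\sup_{z\in E,\,u\le t}\P_z\big(\rho(z,X_u)\ge r/2,\ u<\zeta\big)\le C(r_t/r)^\beta .\qedhere
\]
\end{proof}

Thus \eqref{e:base} implies (A1)--(A3) with $\phi(r)=r^2\wedge r^\alpha$, $\psi(r)=r^\alpha$ and $T=1$; for (A3) see \cite[(3.7)]{CW}. Other examples are stable-like processes ($\phi=\psi=r^\alpha$), diffusions with Gaussian or sub-Gaussian bounds ($\psi\equiv\infty$), and the processes of \cite{CKW}. The assumptions pass to the part of $X$ in an open set $D$, provided that $D$ satisfies the chain condition and $m(B(x,r)\cap D)\asymp V(x,r)$ for $x\in D$ and $r\le\operatorname{diam}D$.

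Let $A$ be a real-valued additive functional of the space-time process, not necessarily of finite variation. As in \cite{FOT} we allow an exceptional set of starting points, and we require this set to be $m$-null at each time. We assume that
\[
A_{s,t}-A_{s,t-}=F(t,X_{t-},X_t)\qquad\text{for }t<\zeta,
\]
where $F$ is a bounded Borel function that vanishes on the diagonal. For $\theta\ge0$ let $Q^\theta_{s,t}$ be the transform \eqref{e:Q} by $\theta A$, with functions set to zero at the cemetery. It has a kernel $q^\theta_{s,t}(x,y)$, which we take jointly measurable. We omit $\theta$ when $\theta=1$. Define $H$ and $\wh H$ as above, using the measure $m$, and put
\[
\Sigma_{s,t}(x,y)=\int_s^tH_{s,u}(x)\wh H_{u,t}(y)\,du .
\]

\begin{defn}\label{D:UL}
\begin{description}
\item[\rm(U)] Condition {\rm(U)} holds if there are $\theta>1$ and $C$ such that, for all $s<t$ and all balls $B$ of radius at least $r_{t-s}$,
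\begin{equation}\label{e:U}
\<\1_B,Q^\theta_{s,t}\1_B\>\le C\,m(B).
\end{equation}
\item[\rm(L)] Condition {\rm(L)} holds if for each $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. If $s<t$, $r=r_{t-s}$, $x\in E$, and $S,S'\subset B(x,r/\eta)$ both have measure at least $\eta V(x,r)$, then
\[
\<\1_S,Q_{s,t}\1_{S'}\>\ge c_\eta V(x,r).
\]
\end{description}
\end{defn}

Note that \eqref{e:U} holds if the operators $Q^\theta_{s,t}$ are uniformly bounded on $L^p(m)$ for a single $p\in[1,\infty]$. The Gaussian term is defined as follows, with $\inf\emptyset=\infty$:
\[
\Phi(t,R)=\inf\{R/\ell:\ 0<\ell\le r_t,\ R\phi(\ell)\le t\ell\},\qquad
\Gamma_\lambda(t,x,y)=\frac{\exp\big(-\lambda\Phi(t,\lambda\rho(x,y))\big)}{V(x,r_t)} .
\]
The function $\Phi$ increases in $R$ and satisfies $\Phi(t,R)\ge R/r_t$, with equality for $R\le r_t$. If $\phi(r)=r^2$ on $[0,r_t]$, then $\Phi(t,R)=R^2/t$ for $R\ge r_t$.

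\begin{thm}\label{T:main}
\begin{enumerate}[\rm(i)]
\item Suppose that {\rm(U)} and {\rm(L)} hold. Then $H$ and $\wh H$ are positive and finite, and there are $\lambda_1,\lambda_2>0$ such that
\begin{align}
q_{s,t}(x,y)&\ge c\,\big(H_{s,t}(x)\wh H_{s,t}(y)\,\Gamma_{\lambda_1}(t-s,x,y)+\Sigma_{s,t}(x,y)\,j(t-s,x,y)\big),\label{e:low}\\
q_{s,t}(x,y)&\le C\big(H_{s,t}(x)\wh H_{s,t}(y)\,\Gamma_{\lambda_2}(t-s,x,y)+\Sigma_{s,t}(x,y)\,j(t-s,x,y)\big).\label{e:up}
\end{align}
For each $\Lambda\ge1$, with constants depending on $\Lambda$,
\begin{equation}\label{e:near}
q_{s,t}(x,y)\asymp\frac{H_{s,t}(x)\wh H_{s,t}(y)}{V(x,r_{t-s})}\qquad\text{when }\rho(x,y)\le\Lambda r_{t-s}.
\end{equation}
If $\psi\le C\phi$, then $q_{s,t}(x,y)\asymp H_{s,t}(x)\wh H_{s,t}(y)\,(t-s)\,j(t-s,x,y)$.
\item Conversely, if $H$ and $\wh H$ are positive and finite and \eqref{e:near} holds, then \eqref{e:U} holds with $\theta=1$. Under {\rm(U)}, condition {\rm(L)} is equivalent to \eqref{e:near} together with
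\begin{equation}\label{e:nd}
\lim_{\eps\downarrow0}\ \sup_{s<t}\ \big[\1_{\{H_{s,t}\wedge\wh H_{s,t}<\eps\}}\big]_{r_{t-s}}=0 .
\end{equation}
\end{enumerate}
\end{thm}

Under \eqref{e:base}, (U) and (L), it follows that $q$ again satisfies \eqref{e:base} exactly when $H\asymp\wh H\asymp1$. This is the situation of \cite{CW}. In general the masses are unbounded and have no closed form, and $q$ need not be continuous. The endpoint $\theta=1$ cannot be allowed in (U); see Example \ref{E:end}. In particular the theorem does not cover the Hardy potential with the critical constant, which is included in \cite{BGJP,MS}.

We give three applications. For $A$ as in \eqref{e:A}, put
\begin{align*}
U^+(t,x)&=\mu^+(t,x)+\frac12\int_E\Big((e^{F^+(t,x,y)}-1)J(x,y)+(e^{F^+(t,y,x)}-1)J(y,x)\Big)m(dy),\\
U^-(t,x)&=\mu^-(t,x)+\int_EF^-(t,x,y)J(x,y)\,m(dy).
\end{align*}

\begin{cor}\label{C:form}
Let $X$ be a Hunt process on $\R^d$ satisfying \eqref{e:base}. Let $D$ be $\R^d$ or a uniform domain, let $\delta_D$ be the distance to $D^c$, and let $T=1\wedge(\operatorname{diam}D/6)^2$. There is $a_0>0$, depending only on $d$, $\alpha$ and the constants in \eqref{e:base}, such that \eqref{e:intro} holds for the transform of the part process $X^D$ by \eqref{e:A} under the following two conditions.
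\begin{enumerate}[\rm(a)]
\item For some $a<a_0$ and $b\ge0$, we have $\int_DU^+(t,x)f(x)^2dx\le a\|\nabla f\|_2^2+b\|f\|_2^2$ for all $t$ and all $f\in H^1(\R^d)$.
\item $U^-\le U_1+C\delta_D^{-2}$, where $U_1\ge0$ and $\int_s^{s+r^2}\!\int_{B(x,r)\cap D}U_1\le Cr^d$ for all $s$, $x$ and $r\le1$.
\end{enumerate}
If $X$ is symmetric, then in {\rm(a)} one may use the Dirichlet form of $X^D$ and its domain in place of $\|\nabla f\|_2^2$ and $H^1(\R^d)$, with $a_0=1$.
\end{cor}

For instance, for $\Delta+\Delta^{\alpha/2}$ in dimension $d\ge3$ one may take $\mu(t,x)=a|x-\xi(t)|^{-2}$, with any $a<(d-2)^2/4$ and any measurable path $\xi$.

\begin{cor}\label{C:drift}
Let $X$ have generator $\Delta+\Delta^{\alpha/2}$ on $\R^d$, and let $T=1$. Let $\bb$ be a Borel vector field with $\|\bb(t,\cdot)f\|_2^2\le\delta\|\nabla f\|_2^2+b\|f\|_2^2$ for all $t$ and $f\in H^1(\R^d)$, where $\delta<4$. Then the Girsanov transform that adds the drift $\bb$ has $H=1$ and satisfies \eqref{e:intro}. The same holds for the generator $\Delta$, without the second term of \eqref{e:intro}.
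\end{cor}

\begin{cor}\label{C:stable}
Let $X$ have generator $\Delta^{\alpha/2}$ on $\R^d$, where $0<\alpha\le2$ and $\alpha<d$, and let $\cE$ be its Dirichlet form. Let $A$ be the continuous additive functional of a signed smooth measure $\mu$. Suppose that $\int f^2d\mu^+\le a\,\cE(f,f)$ for some $a<1$, and that $\mu^-(B(x,r))\le Cr^{d-\alpha}$ for all $x$ and $r$. Write $q_t=q_{0,t}$ and $H_t=H_{0,t}$. Then for all $t>0$,
\[
q_t(x,y)\asymp H_t(x)H_t(y)\,p(t,x,y),
\]
where for $\alpha=2$ the constant in the Gaussian exponent may change. Moreover,
\[
\int_0^\infty q_t(x,y)\,dt\asymp H_{|x-y|^\alpha}(x)\,H_{|x-y|^\alpha}(y)\,|x-y|^{\alpha-d}.
\]
\end{cor}

\section{Integral inequalities}\label{S:3}

We assume (U) and (L) in this section and the next. The main results of this section are Theorems \ref{T:doub} and \ref{T:exp}.

For $\ell\in(0,\infty]$, define $Q^{\theta,\ell}_{s,t}$ like $Q^\theta_{s,t}$, but keep only the paths with no jump of size greater than $\ell$ in $(s,t]$. Let $q^{\theta,\ell}_{s,t}$ be its kernel, let $Q^{\theta,\ell}_{t,t}$ be the identity, and for finite $\ell$ put
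\[
W^{\theta,\ell,M}_{s,t}(x)=\int_Eq^{\theta,\ell}_{s,t}(x,y)\,e^{M\rho(x,y)/\ell}\,m(dy).
\]

\begin{lemma}\label{L:kernels}
\begin{enumerate}[\rm(i)]
\item The kernels $q^{\theta,\ell}$ satisfy the Chapman-Kolmogorov equation, are log-convex in $\theta$, and increase to $q^\theta$ as $\ell\uparrow\infty$. For $0\le\theta<\theta'$ and $K>0$,
\begin{equation}\label{e:young}
q^{\theta,\ell}_{s,t}\le K^\theta q^0_{s,t}+K^{\theta-\theta'}q^{\theta'}_{s,t}.
\end{equation}
\item Let $\ell<\ell'\le\infty$, and let $J_u$ have the kernel $e^{\theta F(u,x,y)}J(x,y)\1_{\{\ell<\rho(x,y)\le\ell'\}}$. Then
\begin{equation}\label{e:series}
Q^{\theta,\ell'}_{s,t}=\sum_{n\ge0}\int_{s<u_1<\dots<u_n<t}Q^{\theta,\ell}_{s,u_1}J_{u_1}Q^{\theta,\ell}_{u_1,u_2}\cdots J_{u_n}Q^{\theta,\ell}_{u_n,t}\,du_1\cdots du_n .
\end{equation}
\item For $M\ge0$, $\ell\ge r_{t-s}$ and every ball $B$,
\[
\int_B\int_Bq^{0,\ell}_{s,t}(x,y)e^{M\rho(x,y)/\ell}\,m(dx)m(dy)\le C_M\,m(B).
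\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use the Markov property, H\"older's inequality conditionally on $X_t$, and the inequality $z^\theta\le K^\theta+K^{\theta-\theta'}z^{\theta'}$.

(ii) On $\{t<\zeta\}$ there are finitely many jumps with size in $(\ell,\ell']$. Split according to their number, and apply the strong Markov property and (A3) at each of them.

(iii) Suppose that a path has no jump larger than $\ell$ and that $\rho(X_s,X_t)\ge2k\ell$. Then it has made $k$ successive exits from balls of radius $\ell$, each centred at the previous exit point. By (A2) this has probability at most $(C(r_{t-s}/\ell)^\beta)^k$. Hence $W^{0,\ell,M}_{s,t}\le C_M$ if $t-s\le\eps_M\phi(\ell)$ and $\eps_M$ is small. The Chapman-Kolmogorov equation extends this bound to $t-s\le\phi(\ell)$. Now integrate over $B$.
\end{proof}

Summing \eqref{e:series} after the first jump gives
\begin{equation}\label{e:first}
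Q^{\theta,\ell'}_{s,t}=Q^{\theta,\ell}_{s,t}+\int_s^tQ^{\theta,\ell}_{s,u}J_uQ^{\theta,\ell'}_{u,t}\,du .
\end{equation}

\emph{Time reversal.} Until the end of Section \ref{S:4} we use only Lemma \ref{L:kernels}, (U), (L), the bound (A1) for $q^0$, and the comparison $e^{\theta F}J\asymp j(0,\cdot,\cdot)$. All of these remain true if each kernel $q^{\theta,\ell}_{s,t}(x,y)$ is replaced by $q^{\theta,\ell}_{-t,-s}(y,x)$, which exchanges $H$ and $\wh H$. So every statement below has a reversed version, and no dual process is needed. Likewise we may take $s=0$ in the proofs.

Summing over dyadic annuli, we get for $g\ge0$
\begin{equation}\label{e:smooth}
Q^0_{s,t}g\le C[g]_{r_{t-s}},\qquad J_ug\le C\psi(\ell)^{-1}[g]_\ell .
\end{equation}
In particular $Q^0_{s,t}1\le C$. For $r\ge r_{t-s}$ we also have
\begin{equation}\label{e:avgP}
\frac1{V(x,r)}\int_{B(x,r)}Q^0_{s,t}g\,dm\le C\sum_{i\ge1}\frac{2^{-i\beta}}{V(x,2^ir)}\int_{B(x,2^ir)}g\,dm\le C[g]_r .
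\end{equation}
Here we used $\int q^0_{s,t}(z,y)\,m(dz)\le C$ for $y\in B(x,2r)$, and (A1) for the other $y$.

Let $\theta_0>1$ be an exponent for which \eqref{e:U} holds. Fix
\[
1<\vt<\theta_1<\theta_0,\qquad \sigma=1-\vt/\theta_1,\qquad \kappa=1-1/\vt,\qquad N=d_1/\beta_1 .
\]

\begin{lemma}\label{L:avg}
Let $0\le\theta\le\theta_1$, $M\ge0$, $s\le u\le t$ and $\ell\ge r_{t-s}$. Then for every Borel set $S$,
\[
[W^{\theta,\ell,M}_{s,t}]_\ell\le C_M,\qquad [Q^\theta_{s,t}1]_\ell\le C,\qquad
[Q^\vt_{s,u}W^{\vt,\ell,M}_{u,t}]_\ell\le C_M,\qquad [Q^\vt_{s,t}\1_S]_\ell\le C[\1_S]_\ell^\sigma .
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $\ell$. The set of pairs $(x,y)$ with $x\in B$ and $k\ell\le\rho(x,y)<(k+1)\ell$ lies in $B'\times B'$, where $B'$ is the concentric ball of radius $(k+2)\ell$. By log-convexity, (U) and Lemma \ref{L:kernels}(iii), the integral of $q^{\theta,\ell}_{s,t}$ over this set is at most
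\[
C_{M'}(k+2)^{d_1}e^{-M'(1-\theta/\theta_0)k}\,m(B)
\]
for every $M'$. Taking $M'$ large and summing over $k$ gives the first bound.

For the second, use \eqref{e:series} with $\ell'=\infty$. By the first bound and \eqref{e:smooth}, the $n$th term contributes at most $C^{n+1}((t-s)/\psi(\ell))^n/n!$, and $t-s\le\phi(\ell)\le C\psi(\ell)$.

Finally, H\"older's inequality gives
\[
Q^\vt_{s,u}W^{\vt,\ell,M}_{u,t}\le(Q^{\theta_1}_{s,t}1)^{1-\sigma}\big(Q^0_{s,u}W^{0,\ell,M/\sigma}_{u,t}\big)^\sigma,\qquad
Q^\vt_{s,t}\1_S\le(Q^{\theta_1}_{s,t}1)^{1-\sigma}(Q^0_{s,t}\1_S)^\sigma .
\]
Average over $B$, and use the first two bounds and \eqref{e:avgP}.
\end{proof}

The point of the next lemma is that the exponent $L$ does not depend on $\eta$.

\begin{lemma}\label{L:lower}
There is $L>0$ with the following property. For each $\eta\in(0,1)$ there is $c_\eta>0$ such that, for all $s<t$ and $v>0$, the set
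\[
S=\Big\{H_{s,t}<c_\eta\Big(1\wedge\frac v{t-s}\Big)^L\Big\}
\]
satisfies $[\1_S]_{r_v}\le\eta$.
\end{lemma}

\begin{proof}
By \eqref{e:cover} we may assume that $v\le t-s$. Choose $n\ge0$ with $v/2<2^{-n}(t-s)\le v$. Fix $x$, and for $0\le k\le n$ put $s_k=s+2^{k-n}(t-s)$ and $B_k=B(x,r_{2^kv})$. Let $S_*\subset B_0$ have measure at least $\eta\,m(B_0)$, and let $f_k(y)=\int_{S_*}q_{s,s_k}(z,y)\,m(dz)$.

Apply (L) on $[s,s_0]$ to $S_*$ and the set $B_0\cap\{f_0<c'_\eta\}$. If $c'_\eta$ is small, the latter set must have measure less than $m(B_0)/2$. So $f_0\ge c_\eta'$ on at least half of $B_0$. Next suppose that $f_{k-1}\ge a$ on at least half of $B_{k-1}$. The same argument on $[s_{k-1},s_k]$ shows that $f_k\ge c_0a$ on at least half of $B_k$, where $c_0\in(0,1)$ does not depend on $\eta$. Hence
\[
\int_{S_*}H_{s,t}\,dm=\int_Ef_n\,dm\ge\tfrac12c'_\eta c_0^n\,m(B_0).
\]
It follows that $B_0\cap\{H_{s,t}<\frac12c'_\eta c_0^n\}$ has measure less than $\eta\,m(B_0)$. Define $L$ by $c_0=2^{-L}$.
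\end{proof}

By Lemmas \ref{L:avg} and \ref{L:lower}, $0<H_{s,t}<\infty$, and the average of $H_{s,t}$ over any ball of radius at least $r_{t-s}$ is comparable to $1$.

We now derive the basic expansion. Put $\eps=2^{-(L+N+1)}$, and define $K$ by $K^{1-\vt}=\eps$. Let $t_k=2^{-k}t$. Write $Q^{1,\ell}_{0,t}=Q^{1,\ell}_{0,t_1}Q^{1,\ell}_{t_1,t}$, and bound the last factor by $KQ^0_{t_1,t}+\eps Q^\vt_{t_1,t}$, using \eqref{e:young}. In the term that contains $\eps$, do the same to $Q^{1,\ell}_{0,t_1}$, and continue. After $n$ steps the remainder is at most $\eps^nQ_{0,t_n}Q^\vt_{t_n,t}$. Since
\[
[Q_{0,t_n}Q^\vt_{t_n,t}1]_{r_t}\le[Q^0_{0,t_n}Q^\vt_{t_n,t}1]_{r_t}+[Q^\vt_{0,t}1]_{r_t}\le C,
\]
the remainder tends to zero. Therefore, for every $\ell\le\infty$,
\begin{equation}\label{e:renew}
Q^{1,\ell}_{0,t}\le K\sum_{k\ge1}\eps^{k-1}\,Q^{1,\ell}_{0,t_k}\,Q^0_{t_k,t_{k-1}}\,Q^\vt_{t_{k-1},t}.
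\end{equation}

\begin{thm}\label{T:doub}
For $s<u<t$ and $\ell\ge r_{t-s}$,
\begin{gather}
c\Big(\frac{u-s}{t-s}\Big)^LH_{s,u}\le H_{s,t}\le C\Big(\frac{t-s}{u-s}\Big)^NH_{s,u},\label{e:doub}\\
Q_{s,u}\big(Q^\vt_{u,t}1+W^{\vt,\ell,\vt}_{u,t}\big)\le C(\ell/r_{u-s})^{d_1}H_{s,u}.\label{e:rh}
\end{gather}
\end{thm}

\begin{proof}
Let $s=0$, let $B$ be any ball, and put
\[
h(t)=\int_BH_{0,t}\,dm,\qquad h^*(t)=\sup_{k\ge0}2^{-Lk}h(t_k).
\]
The function $h$ is positive, and it is bounded on $(0,t]$ by Lemma \ref{L:avg}. So the supremum is finite and attained. By \eqref{e:smooth} and \eqref{e:cover}, $Q^0_{t_k,t_{k-1}}f\le C2^{Nk}[f]_{r_t}$. Hence \eqref{e:renew} gives, for $g\ge0$,
\begin{equation}\label{e:star}
\int_BQ_{0,t}g\,dm\le C\,h^*(t)\sup_{0\le v\le t}[Q^\vt_{v,t}g]_{r_t}.
\end{equation}

Let $0<u<t$ and $S=\{H_{u,t}<c_\eta(u/t)^L\}$. Then $[\1_S]_{r_u}\le\eta$ by Lemma \ref{L:lower}. By \eqref{e:star} at time $u$ and Lemma \ref{L:avg}, $\int_BQ_{0,u}\1_S\,dm\le C\eta^\sigma h^*(u)$. Since $H_{0,t}=Q_{0,u}H_{u,t}$, we obtain
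\begin{equation}\label{e:key}
h(t)\ge c_\eta(u/t)^L\big(h(u)-C\eta^\sigma h^*(u)\big),
\end{equation}
where $C$ does not depend on $\eta$.

We claim that $h^*(t)\le Ch(t)$. Choose $k$ with $h^*(t)=2^{-Lk}h(t_k)$. If $k=0$, there is nothing to prove. Otherwise the maximality of $k$ gives $h^*(t_k)=h(t_k)$. Applying \eqref{e:key} with $u=t_k$ and $C\eta^\sigma=1/2$, we get $h(t)\ge c2^{-Lk}h(t_k)=c\,h^*(t)$. This proves the claim.

By the claim, \eqref{e:key} with a smaller fixed $\eta$ gives $h(t)\ge c(u/t)^Lh(u)$ for all $u<t$. By the claim, \eqref{e:star} at time $u$, Lemma \ref{L:avg} and \eqref{e:cover},
\[
\int_BQ_{0,u}\big(Q^\vt_{u,t}1+W^{\vt,\ell,\vt}_{u,t}\big)\,dm\le C(\ell/r_u)^{d_1}h(u).
\]
The constants do not depend on $B$. So the Lebesgue differentiation theorem gives \eqref{e:rh} and the left inequality in \eqref{e:doub}. The right inequality follows from \eqref{e:rh} with $\ell=r_t$, because $H_{u,t}\le C+Q^\vt_{u,t}1$.
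\end{proof}

\begin{lemma}\label{L:jump}
Let $r=r_{t-s}$ and $\ell\ge r$. Then
\[
\int_s^tH_{s,u}\,du\le C\psi(r)H_{s,t},\qquad H_{s,t}-Q^{1,\ell}_{s,t}1\le C\frac{\psi(r)}{\psi(\ell)}H_{s,t}.
\]
\end{lemma}

\begin{proof}
Take $\theta=1$ and $\ell'=\infty$ in \eqref{e:first}. By \eqref{e:smooth} and Lemma \ref{L:avg}, $J_uH_{u,v}\le C/\psi(\ell)$ for $s\le u\le v\le t$. Therefore
\begin{equation}\label{e:diff}
H_{s,v}-Q^{1,\ell}_{s,v}1\le\frac C{\psi(\ell)}\int_s^vQ^{1,\ell}_{s,u}1\,du .
\end{equation}

Now let $\ell=r$. For each $z$ there is $z'$ with $3r\le\rho(z,z')\le4r$, by the chain condition and $6r<\operatorname{diam}E$. The average of $H_{u,t}$ over $B(z',r)$ is at least $c$, so $J_uH_{u,t}(z)\ge c/\psi(r)$. Hence \eqref{e:first} gives
\[
\int_s^tQ^{1,r}_{s,u}1\,du\le C\psi(r)H_{s,t}.
\]
Integrating \eqref{e:diff} in $v$ and using $t-s\le C\psi(r)$ proves the first assertion. The second follows from the first and \eqref{e:diff}.
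\end{proof}

We next show that the mass stays near the starting point. We use three consequences of H\"older's inequality. For $g\ge0$,
\begin{equation}\label{e:hold}
\int_Eq^{1,\ell}_{s,u}(x,y)e^{\kappa M\rho(x,y)/\ell}g(y)\,m(dy)\le W^{1,\ell,M}_{s,u}(x)^\kappa\,\big(Q_{s,u}g^\vt(x)\big)^{1-\kappa}.
\end{equation}
Also, by log-convexity and $Q^01\le C$,
\begin{equation}\label{e:jensen}
(H_{u,t})^\vt\le CQ^\vt_{u,t}1,\qquad (W^{1,\ell,1}_{u,t})^\vt\le CW^{\vt,\ell,\vt}_{u,t}.
\end{equation}

\begin{thm}\label{T:exp}
\begin{enumerate}[\rm(i)]
\item $W^{1,\ell,1}_{s,t}\le CH_{s,t}$ for $\ell\ge r_{t-s}$.
\item $W^{1,\ell,\kappa}_{s,t}\le Ce^{C(t-s)/\phi(\ell)}H_{s,t}$ for every $\ell>0$.
\item There is $\Lambda_0\ge1$ such that $\int_{B(x,\ell)}q^{1,\ell}_{s,t}(x,y)\,m(dy)\ge\frac12H_{s,t}(x)$ for $\ell\ge\Lambda_0r_{t-s}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $s=0$, and let $B$ and $h$ be as in the proof of Theorem \ref{T:doub}. Put
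\[
\omega(\ell)=\sup\Big\{\frac1{h(u)}\int_BW^{1,\ell,1}_{0,u}\,dm:\ 0<u\le\phi(\ell),\ u<T\Big\}.
\]
If $\ell$ does not exceed the radius of $B$, then $\omega(\ell)\le C$ by Lemmas \ref{L:avg} and \ref{L:lower}. We shall prove that
\begin{equation}\label{e:rec}
\omega(\ell')\le C\,\omega(\ell)^\kappa,\qquad\text{where }\ell'=\ell/\kappa .
\end{equation}
Since $\kappa<1$, iterating \eqref{e:rec} bounds $\omega$ by a constant that does not depend on $B$. Then (i) follows by Lebesgue differentiation.

Let $Y(u)=\int_BW^{1,\ell,\kappa}_{0,u}\,dm$. We first show that
\begin{equation}\label{e:Y}
Y(u)\le C\omega(\ell)^\kappa h(u)\qquad\text{for }u\le\phi(\ell').
\end{equation}
For $u\le\phi(\ell)$ this is \eqref{e:hold} with $M=1$ and $g=1$. Otherwise let $v=\phi(\ell)$, split the kernel at time $v$, and use \eqref{e:hold} on $[0,v]$ with $M=1$ and $g=W^{1,\ell',1}_{v,u}$. By \eqref{e:jensen} and \eqref{e:rh}, $Q_{0,v}g^\vt\le CH_{0,v}$. Hence $Y(u)\le C\omega(\ell)^\kappa h(v)$, and \eqref{e:Y} follows from \eqref{e:doub}.

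Now use \eqref{e:first} with the levels $\ell$ and $\ell'$. A jump of size at most $\ell'$ changes the weight $e^{\rho/\ell'}$ by a factor of at most $e$. By \eqref{e:smooth}, \eqref{e:cover} and Lemma \ref{L:avg}, $J_vW^{1,\ell',1}_{v,u}\le C/\psi(\ell')$. So for $u\le\phi(\ell')$,
\[
\int_BW^{1,\ell',1}_{0,u}\,dm\le Y(u)+\frac C{\psi(\ell')}\int_0^uY(v)\,dv
\le C\omega(\ell)^\kappa\Big(h(u)+\frac1{\psi(\ell')}\int_0^uh(v)\,dv\Big).
\]
By Lemma \ref{L:jump} the right side is at most $C\omega(\ell)^\kappa h(u)$. This proves \eqref{e:rec}.

(ii) Divide $[s,t]$ into $n=\lceil(t-s)/\phi(\ell)\rceil$ intervals of equal length $v\le\phi(\ell)$. On the last one, $W^{1,\ell,\kappa}_{t-v,t}\le CH_{t-v,t}$ by (i). For two consecutive intervals, \eqref{e:hold}, (i), \eqref{e:jensen} and \eqref{e:rh} give
\[
\int_Eq^{1,\ell}_{u,u+v}(x,y)e^{\kappa\rho(x,y)/\ell}H_{u+v,u+2v}(y)\,m(dy)\le CH_{u,u+v}(x).
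\]
Iterating backwards and using \eqref{e:doub}, we get $W^{1,\ell,\kappa}_{s,t}\le C^nH_{s,s+v}\le C^{n+1}n^LH_{s,t}$.

(iii) By Lemma \ref{L:jump}, $Q^{1,\ell_0}_{s,t}1\ge\frac34H_{s,t}$ when $\ell_0$ is a large fixed multiple of $r_{t-s}$. By (i), the mass of $q^{1,\ell_0}_{s,t}(x,\cdot)$ outside $B(x,M\ell_0)$ is at most $Ce^{-M}H_{s,t}(x)$. Take $M$ large, and use monotonicity in $\ell$.
\end{proof}

\section{Heat Kernel Estimates}\label{S:4}

In this section we take $s=0$ in the proofs, and write $R=\rho(x,y)$ and
\[
\Pi=H_{0,t}(x)\wh H_{0,t}(y).
\]
By \eqref{e:doub} and its reversed version, $H_{0,u}\asymp H_{0,t}$ for $u\ge t/3$, and $\wh H_{u,t}\asymp\wh H_{0,t}$ for $u\le2t/3$. Splitting the integral that defines $\Sigma$ at $t/2$ and using Lemma \ref{L:jump}, we get
\begin{equation}\label{e:Sigma}
c\,t\,\Pi\le\Sigma_{0,t}(x,y)\le C\psi(r_t)\,\Pi .
\end{equation}

\subsection{Upper bound estimate}

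We begin with the paths that have no large jumps.

\begin{lemma}\label{L:trunc}
For $\ell\le r_{t/2}$,
\[
q^{1,\ell}_{0,t}(x,y)\le\frac{C\,\Pi}{V(x,r_t)}\exp\Big(-\frac{cR}\ell+\frac{Ct}{\phi(\ell)}\Big).
\]
\end{lemma}

\begin{proof}
Let $u=t/2$ and $u_k=2^{-k}u$. We first show that
\begin{equation}\label{e:diag}
q^{1,\ell}_{0,t}(x,y)\le\frac{C\,\Pi}{V(x,r_t)\vee V(y,r_t)}\qquad\text{for }\ell\le r_t .
\end{equation}
For $f\ge0$ we have $Q^{1,\ell}_{0,t}f\le Q^{1,\ell}_{0,u}Q_{u,t}f$. Expand $Q^{1,\ell}_{0,u}$ by \eqref{e:renew}. By (A1) and \eqref{e:cover},
\[
q^0_{u_k,u_{k-1}}(z,\cdot)\le\frac C{V(z,r_{u_k})}\le\frac{C2^{Nk}e^{\rho(x,z)/r_t}}{V(x,r_t)} .
\]
Therefore
\[
Q^{1,\ell}_{0,t}f(x)\le\frac C{V(x,r_t)}\sum_{k\ge1}\eps^k2^{Nk}\,W^{1,r_t,1}_{0,u_k}(x)\int_EQ^\vt_{u_{k-1},u}Q_{u,t}f\,dm .
\]
By Theorem \ref{T:exp}(i) and \eqref{e:doub}, $W^{1,r_t,1}_{0,u_k}\le C2^{Lk}H_{0,t}$. By the reversed version of \eqref{e:rh}, the integral is at most $C\<f,\wh H_{u,t}\>\le C\<f,\wh H_{0,t}\>$. Since $\eps2^{N+L}=1/2$, the series converges. This gives \eqref{e:diag} with $V(x,r_t)$ in the denominator, and time reversal gives it with $V(y,r_t)$.

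Now let $\ell\le r_u$. In the integral $\int q^{1,\ell}_{0,u}(x,z)q^{1,\ell}_{u,t}(z,y)\,m(dz)$, either $\rho(x,z)\ge R/2$ or $\rho(z,y)\ge R/2$. By \eqref{e:diag} on $[u,t]$, the first region contributes at most
\[
\frac{C\wh H_{0,t}(y)}{V(y,r_t)}\,e^{-\kappa^2R/(2\ell)}\int_Eq^{1,\ell}_{0,u}(x,z)e^{\kappa^2\rho(x,z)/\ell}H_{u,t}(z)\,m(dz).
\]
The last integral is at most $Ce^{Ct/\phi(\ell)}H_{0,t}(x)$, by \eqref{e:hold} with $M=\kappa$, Theorem \ref{T:exp}(ii), \eqref{e:jensen} and \eqref{e:rh}. Also $V(x,r_t)\le Ce^{\kappa^2R/(4\ell)}V(y,r_t)$ by \eqref{e:cover}. The second region is handled by time reversal.
\end{proof}

\begin{thm}\label{T:upper}
The upper bound \eqref{e:up} holds.
\end{thm}

\begin{proof}
We sort the paths by the size of their largest jump. Let $\ell_i=2^ir_{t/2}$ for $i\in\mathbb Z$, and write $q^{(i)}=q^{1,\ell_i}_{0,t}(x,y)$. If $\ell_{i-1}<\rho(z,w)\le\ell_i$, then $\rho(x,z)+\rho(w,y)\ge R-\ell_i$. So by (A3) and \eqref{e:cover},
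\[
J(z,w)\le\frac{Ce^{-\kappa R/(2\ell_i)}}{V(x,\ell_i)\psi(\ell_i)}\,e^{\kappa\rho(x,z)/\ell_i}\,e^{\kappa\rho(w,y)/\ell_i}.
\]
Insert this in \eqref{e:first} with the levels $\ell_{i-1}$ and $\ell_i$, and apply Theorem \ref{T:exp}(ii) and its reversed version. Together with Lemma \ref{L:trunc}, this gives constants $c_1\le1\le C_1$ such that, with $\gamma_i=c_1R/\ell_i-C_1t/\phi(\ell_i)$,
\begin{equation}\label{e:levels}
q^{(i)}-q^{(i-1)}\le\frac{Ce^{-\gamma_i}\,\Sigma_{0,t}(x,y)}{V(x,\ell_i)\psi(\ell_i)}\quad(i\in\mathbb Z),\qquad
q^{(i)}\le\frac{Ce^{-\gamma_i}\,\Pi}{V(x,r_t)}\quad(i\le0).
\end{equation}
For $i\ge0$ we have $\gamma_i\ge c_1R/\ell_i-2C_1$.

If $R\le r_t$, write $q_{0,t}(x,y)=q^{(0)}+\sum_{i>0}(q^{(i)}-q^{(i-1)})$. Then \eqref{e:up} follows at once from \eqref{e:levels}.

Let $R>r_t$. Call an index $i\le0$ bad if $\gamma_i<c_1R/(2\ell_i)$. Let $i_0$ be the largest bad index, or $-\infty$ if there is none. By \eqref{e:levels},
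\[
\sum_{i>i_0}(q^{(i)}-q^{(i-1)})\le C\,\Sigma_{0,t}(x,y)\sum_{i\in\mathbb Z}\frac{e^{-c_1R/(2\ell_i)}}{V(x,\ell_i)\psi(\ell_i)}
\le C\,\Sigma_{0,t}(x,y)\,j(t,x,y).
\]
If $i_0=-\infty$, then $q^{(i)}\to0$ as $i\to-\infty$, and the proof is complete. Otherwise apply the second bound in \eqref{e:levels}, with $i=0$ if $i_0=0$ and with $i=i_0+1$ if $i_0<0$. As $q^{(i)}$ increases with $i$, we obtain
\[
q^{(i_0)}\le\frac{C\,\Pi}{V(x,r_t)}\,e^{-c_1R/(4\ell_{i_0})}.
\]
Since $i_0$ is bad, $R'\phi(\ell_{i_0})\le t\ell_{i_0}$ for $R'=c_1R/(2C_1)$. Hence $R/\ell_{i_0}\ge R'/\ell_{i_0}\ge\Phi(t,R')$. This gives \eqref{e:up} with $\lambda_2=c_1/(4C_1)$.
\end{proof}

By \eqref{e:up}, \eqref{e:Sigma} and time reversal, for all $x$ and $y$,
\begin{equation}\label{e:glob}
q_{s,t}(x,y)\le\frac{C\,H_{s,t}(x)\wh H_{s,t}(y)}{V(x,r_{t-s})\vee V(y,r_{t-s})}.
\end{equation}

\subsection{Lower bound estimate}

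\begin{lemma}\label{L:near}
The estimate \eqref{e:near} holds for every $\Lambda\ge1$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{e:glob}. For the lower bound, let $u=t/3$ and $B=B(x,(\Lambda+\Lambda_0)r_t)$. The constants below may depend on $\Lambda$. Put
\[
S=\Big\{z\in B:\ q_{0,u}(x,z)\ge\frac{H_{0,u}(x)}{4m(B)}\Big\},\qquad
S'=\Big\{w\in B:\ q_{2u,t}(w,y)\ge\frac{\wh H_{2u,t}(y)}{4m(B)}\Big\}.
\]
By Theorem \ref{T:exp}(iii), $q_{0,u}(x,\cdot)$ has mass at least $H_{0,u}(x)/4$ on $S$. By the reversed versions of \eqref{e:jensen} and Lemma \ref{L:avg}, the average of $(\wh H_{0,u})^\vt$ over $B$ is bounded. So \eqref{e:glob} and H\"older's inequality give
\[
\tfrac14H_{0,u}(x)\le\frac{CH_{0,u}(x)}{m(B)}\int_S\wh H_{0,u}\,dm\le CH_{0,u}(x)\Big(\frac{m(S)}{m(B)}\Big)^{\kappa}.
\]
Thus $m(S)\ge c\,m(B)$. By time reversal, $m(S')\ge c\,m(B)$. Now (L) on $[u,2u]$ yields
\[
q_{0,t}(x,y)\ge\frac{H_{0,u}(x)\wh H_{2u,t}(y)}{16\,m(B)^2}\,\<\1_S,Q_{u,2u}\1_{S'}\>\ge\frac{c\,\Pi}{V(x,r_t)} .\qedhere
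\]
\end{proof}

\begin{thm}\label{T:lower}
The lower bound \eqref{e:low} holds.
\end{thm}

\begin{proof}
We bound $q_{0,t}(x,y)$ from below by each of the two terms.

\emph{The Gaussian term.} By Lemma \ref{L:near} we may assume that $R>r_t$ and $\Phi(t,R)<\infty$. Choose $\ell\le r_t$ with $R\phi(\ell)\le t\ell$ and $R/\ell\le2\Phi(t,R)$. Let $n=\lceil R/\ell\rceil\le2R/\ell$ and $v=t/n$. Then $v\ge\phi(\ell)/2$. So the chain condition gives points $x=x_0,\dots,x_n=y$ with $\rho(x_{k-1},x_k)\le C\ell\le Cr_v$.

Restrict the position at time $kv$ to $B_k=B(x_k,r_v)$, and apply Lemma \ref{L:near} to each step. This gives
\[
q_{0,t}(x,y)\ge c^n\,\frac{H_{0,v}(x)\wh H_{t-v,t}(y)}{V(x,r_v)}\prod_{k=1}^{n-1}\frac1{m(B_k)}\int_{B_k}\wh H_{(k-1)v,kv}\,H_{kv,(k+1)v}\,dm .
\]
By Lemma \ref{L:lower} and its reversed version, each of the two factors in the integrand exceeds a constant on three quarters of $B_k$. So each average is at least $c$. By \eqref{e:doub}, $H_{0,v}(x)\wh H_{t-v,t}(y)\ge cn^{-2N}\Pi$. Hence $q_{0,t}(x,y)\ge e^{-Cn}\Pi/V(x,r_t)$, where $n\le4\Phi(t,R)$.

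\emph{The jump term.} Let $\ell=\Lambda_0r_t$. If $R\le4\ell$, use Lemma \ref{L:near} and \eqref{e:Sigma}. If $R>4\ell$, then for $z\in B(x,\ell)$ and $w\in B(y,\ell)$ we have $\rho(z,w)>\ell$ and $J(z,w)\ge c\,j(t,x,y)$. By \eqref{e:first} with $\ell'=\infty$,
\[
q_{0,t}(x,y)\ge c\,j(t,x,y)\int_0^t\Big(\int_{B(x,\ell)}q^{1,\ell}_{0,u}(x,z)\,m(dz)\Big)\Big(\int_{B(y,\ell)}q_{u,t}(w,y)\,m(dw)\Big)du .
\]
By Theorem \ref{T:exp}(iii) and its reversed version, the time integral is at least $\Sigma_{0,t}(x,y)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
(i) Only the last assertion remains. If $\psi\le C\phi$, then $\Sigma_{0,t}\asymp t\,\Pi$ by \eqref{e:Sigma}. Also $\Gamma_{\lambda_2}(t,x,y)\le Ct\,j(t,x,y)$, because $\Phi(t,R)\ge R/r_t$.

(ii) Integrate the lower bound in \eqref{e:near} over $y\in B(x,r_{t-s})$ and divide by $H_{s,t}(x)$. The average of $\wh H_{s,t}$ over this ball is then bounded for almost every $x$. By doubling, $[\wh H_{s,t}]_r\le C$ for $r\ge r_{t-s}$, which gives \eqref{e:U} with $\theta=1$.

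Under (U), condition (L) implies \eqref{e:near} and \eqref{e:nd} by Lemmas \ref{L:near} and \ref{L:lower}. Conversely, let $S,S'$ be as in (L). By \eqref{e:nd}, there is $\eps>0$, depending only on $\eta$, such that $H_{s,t}\wedge\wh H_{s,t}\ge\eps$ on at least half of each set. Now integrate \eqref{e:near} over these halves.
\end{proof}

\section{Applications and Examples}\label{S:5}

We start with criteria for the two hypotheses.

\begin{lemma}\label{L:U}
Let $A$ be given by \eqref{e:A}. Suppose that $p\le C_0\bar p$ for times less than $T$, where $\bar p$ is the transition density of a symmetric Markov process, on $E$ or on a larger space, with Dirichlet form $(\cE,\mathcal F)$. Suppose that
\[
\int_EU^+(t,\cdot)f^2\,dm\le a\,\cE(f,f)+b\|f\|_2^2\qquad\text{for all $t$ and }f\in\mathcal F,
\]
where $aC_0<1$, and $b=0$ if $T=\infty$. Then {\rm(U)} holds.
\end{lemma}

\begin{proof}
We may replace $\mu$ and $F$ by their positive parts. By monotone convergence, it suffices to prove a uniform bound when $\mu$ is bounded and $F$ vanishes for $\rho(x,y)\le1/n$. Then
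\[
\mathcal B_uf(x)=\theta\mu(u,x)f(x)+\int_E(e^{\theta F(u,x,y)}-1)J(x,y)f(y)\,m(dy)
\]
defines bounded operators on $L^2$. As in \cite[Section 4.1]{CW}, $Q^\theta$ is the perturbation series of $p$ by $\mathcal B$. Its terms are nonnegative, so it is at most $C_0$ times the perturbation series of $\bar p$ by $C_0\mathcal B$.

Since $F$ is bounded and $2f(x)f(y)\le f(x)^2+f(y)^2$, we can choose $\theta>1$ so close to $1$ that $C_0\<\mathcal B_uf,f\>\le\cE(f,f)+2C_0b\|f\|_2^2$. The energy inequality then bounds the $L^2$ operator norm of the second series by $e^{2C_0b(t-s)}$.
\end{proof}

\begin{lemma}\label{L:L}
Suppose that {\rm(L)} holds for $A=0$, and that the functions $x\mapsto\Ex_{s,x}[A^-_{s,t};t<\zeta]$ have bounded averages over balls of radius $r_{t-s}$. Then {\rm(L)} holds. For \eqref{e:A}, the averages are bounded if $[\int_s^tU^-(u,\cdot)\,du]_{r_{t-s}}\le C$.
\end{lemma}

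\begin{proof}
For $S,S'$ as in (L), Chebyshev's inequality gives
\[
\<\1_S,Q_{s,t}\1_{S'}\>\ge e^{-M}\big(\<\1_S,Q^0_{s,t}\1_{S'}\>-C_\eta M^{-1}V(x,r)\big).
\]
Take $M$ large. For the last assertion, the L\'evy system bounds the expectation by $\int_s^tQ^0_{s,u}U^-(u,\cdot)\,du$. Apply the first inequality in \eqref{e:avgP} with $r=r_{t-s}$, and then integrate in $u$.
\end{proof}

These proofs also show that \eqref{e:A} is finite for almost every starting point.

\begin{proof}[Proof of Corollary \ref{C:form}]
A uniform domain satisfies the volume and chain conditions, so $X^D$ satisfies (A1)--(A3). By \cite{CK} and scaling, $p\le C_0\bar p$ for $t\le1$, where $\bar p$ corresponds to $M\Delta+\Delta^{\alpha/2}$ and $M$ is large. So (U) follows from Lemma \ref{L:U}. In the symmetric case, take $\bar p$ to be the density of $X^D$ and $C_0=1$.

If $D=\R^d$, then (L) follows from \eqref{e:base} and Lemma \ref{L:L}. Otherwise fix $\eta$, let $r=(t-s)^{1/2}$, and put $D_\eps=\{\delta_D>\eps r\}$. The boundary of a uniform domain is porous. So for small $\eps=\eps(\eta)$, at least half of each of $S$ and $S'$ lies in $D_\eps$. Two points of these halves are joined by a curve of length at most $Cr/\eta$ that stays in $D_{2c\eps}$.

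By the strong Markov property, \eqref{e:base} and (A1), the density at time $v$ of $X$ killed on leaving $B(z,R)$ is at least $cv^{-d/2}-CR^{-d}$ on $B(z,v^{1/2})^2$, provided that $R\ge2v^{1/2}$. Chain this bound along the curve. It follows that $X$ killed on leaving $D_{c\eps}$ has density at least $c_\eta r^{-d}$ between the two halves at time $t-s$. For paths in $D_{c\eps}$, the integral $\int_s^t\delta_D(X_u)^{-2}du$ is at most $(c\eps)^{-2}$. So the proof of Lemma \ref{L:L} applies to this killed process and gives (L).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:drift}]
Let $\sqrt2\,Z$ be the Brownian part of $X$. The functional is
\[
A_{s,t}=\frac1{\sqrt2}\int_s^t\bb(u,X_u)\cdot dZ_u-\frac14\int_s^t|\bb(u,X_u)|^2du .
\]
Testing the hypothesis with cutoff functions gives $\int_{B(x,r)}|\bb(u,y)|^2dy\le Cr^{d-2}$ for $r\le1$. By \eqref{e:avgP} and It\^o's isometry, $A$ is well defined and $\Ex_{s,x}|A_{s,t}|$ has bounded averages. So (L) holds by Lemma \ref{L:L}.

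For (U) we use the $L^p$ estimate of \cite{KS}. First let $\bb$ be bounded. Then $Q^\theta$ corresponds to adding $\theta\bb\cdot\nabla+\frac14(\theta^2-\theta)|\bb|^2$ to the generator. For $f\in C_c^\infty$ with $f\ge0$, the function $v=(Q^\theta_{s,t}f)^{p/2}$ satisfies
\[
-\frac1p\,\partial_s\|v\|_2^2\le-\frac{4(p-1)}{p^2}\|\nabla v\|_2^2+\frac{2\theta}p\|\bb v\|_2\|\nabla v\|_2+\frac{\theta^2-\theta}4\|\bb v\|_2^2,
\]
since the non-local term is dissipative. Choose $p$ with $\sqrt\delta<2(1-1/p)$, and then choose $\theta>1$ close to $1$. The right side is then at most $C\|v\|_2^2$, so $\|Q^\theta_{s,t}\|_{p\to p}\le C$.

In general, apply this to $\bb\1_{\{|\bb|\le n\}}$ and use Fatou's lemma. By Lemma \ref{L:avg}, whose proof uses only (U), the corresponding exponential martingales are uniformly integrable under $\int_B\P_{s,x}\,dx$ for each ball $B$. Hence $H=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:stable}]
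For $\theta a<1$, the Feynman-Kac semigroup of $\theta\mu^+$ is associated with the nonnegative closed form $\cE-\theta\mu^+$; see \cite{AM}. It is therefore a contraction on $L^2$, and (U) holds with $T=\infty$. The Revuz formula and the growth bound on $\mu^-$ verify the hypothesis of Lemma \ref{L:L}. Since $\wh H_{0,t}=H_t$, Theorem \ref{T:main} gives the heat kernel bounds.

Let $\tau$ be a power of $2$ comparable to $|x-y|^\alpha$. The lower bound for the Green function comes from $t\in(\tau/2,\tau)$. For $t<\tau$ and $\alpha=2$, the upper bound follows from \eqref{e:doub} and the Gaussian decay. For $t<\tau$ and $\alpha<2$, it follows from
\[
tH_t\le C\int_0^\tau H_u\,du\le C\tau H_\tau ,
\]
which holds by \eqref{e:doub} and Lemma \ref{L:jump}.

For $t>\tau$, let $f_x=q_{\tau/2}(x,\cdot)$. We have $\|f_x\|_1\le CH_\tau(x)$, and \eqref{e:glob} gives $\|f_x\|_2^2\le C\tau^{-d/\alpha}H_\tau(x)^2$. Since $\cE-\mu^+\ge(1-a)\cE$, the Hardy-Littlewood-Sobolev inequality and interpolation yield
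\[
\int_\tau^\infty q_t(x,y)\,dt=\int_0^\infty\<f_x,Q_{0,t}f_y\>\,dt
\le C\|f_x\|_{\frac{2d}{d+\alpha}}\|f_y\|_{\frac{2d}{d+\alpha}}\le C\tau^{1-d/\alpha}H_\tau(x)H_\tau(y).\qedhere
\]
\end{proof}

\begin{example}\label{E:two}
\emph{The product formula fails for diffusions with jumps.} Let $d\ge3$, let $X$ have generator $\Delta+\Delta^{\alpha/2}$, and let $\mu(x)=-a|x|^{-2}$ with $a>2d$. Corollary \ref{C:form} applies. Let $\gamma>2$ solve $\gamma(\gamma+d-2)=a$. For $k\in\{2,\gamma\}$, let $f_k\in C_b^2(\R^d)$ equal $|x|^k$ in the unit ball and be at least $1$ outside it. Put $r=t^{1/2}$ and
\[
v(x)=f_\gamma(x/r)+Mr^{2-\alpha}f_2(x/r).
\]
In $B(0,r)\setminus\{0\}$ we have
\[
(\Delta+\mu)v=-M(a-2d)r^{-\alpha},\qquad |\Delta^{\alpha/2}v|\le Cr^{-\alpha}(1+Mr^{2-\alpha}).
\]
So $v$ is a supersolution there, for a large fixed $M$ and all small $t$. By It\^o's formula, $\int_{|y|>r}q_t(x,y)\,dy\le v(x)$ for $0<|x|<r$. Then \eqref{e:near} and Lemma \ref{L:lower} give $H_t(x)\le Cv(x)$. In particular, $H_t(x)\le C|x|^2t^{-\alpha/2}$ when $|x|$ is small enough, depending on $t$.

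On the other hand, $H_u(z)\ge c$ for $u\le|z|^2\wedge1$, because $X$ stays in $B(z,|z|/2)$ up to time $u$ with probability at least $c$. Hence for such $x$ and for $1\le|y|\le2$, \eqref{e:low} gives
\[
q_t(x,y)\ge c|x|^2\ge c\,t^{\alpha/2-1}H_t(x)H_t(y)\,p(t,x,y).
\]
The factor $t^{\alpha/2-1}$ is unbounded as $t\to0$. The paths responsible leave the singularity by an early jump. A related effect was found in \cite{CC} for the boundary Harnack principle in narrow cones.
\end{example}

\begin{example}\label{E:end}
\emph{The exponent $\theta=1$ is not enough in {\rm(U)}.} On $\R^5$, take the generator $\Delta$, $T=\infty$ and $\mu=15(1+|x|^2)^{-2}$. The function $\varphi=(1+|x|^2)^{-3/2}$ is positive, lies in $L^2$, and satisfies $(\Delta+\mu)\varphi=0$. So $Q_{0,t}$ is a contraction on $L^2$, and \eqref{e:U} holds with $\theta=1$. Condition (L) holds because $\mu\ge0$.

Since $\mu\le15\varphi$, we have $H_t=1+\int_0^tQ_{0,u}\mu\,du\le1+15t$. For the unit ball $B$, the bound \eqref{e:up} would give $\<\1_B,Q_{0,t}\1_B\>\le Ct^{-1/2}$ for $t\ge1$. But this quantity is at least $\<\1_B,\varphi\>^2/\|\varphi\|_2^2$ for all $t$. Thus $a=1$ cannot be allowed in Corollary \ref{C:stable} either.
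\end{example}

\end{document}
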